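\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\veps}{\varepsilon}
\newcommand{\bbE}{\mathbf{E}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Des}{\operatorname{Des}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A full-range local limit theorem for a card shuffling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deck of $n$ numbered cards is shuffled uniformly, and every maximal run of consecutive cards lying in increasing order is glued into one card. Let $X_n$ be the number of such rounds after which a single card remains. Chern, Jiu and Simonelli proved that $X_n$ is asymptotically normal. In this paper, we determine $\bbP(X_n=m)$ up to a factor $1+O(n^{-1/2}\log n)$, uniformly for all $m\ge 1$. The formula exhibits a phase transition at $m=n/(1-\log 2)$ and stays valid across it. We also show that $X_n-1$ is exactly a sum of independent geometric and Bernoulli variables, evaluate every cumulant up to $O(n^{-1})$, and find the rate of convergence in the central limit theorem with its sharp constant.
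\end{abstract}

\maketitle

\section{Introduction}

Arrange the elements of $[n]:=\{1,2,\ldots,n\}$ in a uniformly random order, and cut the resulting word into \emph{blocks}, that is, maximal factors of the form $(a,a+1,\ldots,b)$. For instance, the word $(4,5,9,1,2,3,7,8,6)$ has the five blocks $(4,5)$, $(9)$, $(1,2,3)$, $(7,8)$ and $(6)$. Each block now becomes a single card, and the new cards are numbered according to their relative order, which here gives $(2,5,1,4,3)$. The smaller deck is shuffled and cut in the same way, and so on. We write $X_n$ for the number of shuffles made when the deck first consists of one card, and put $\mu_n:=\bbE[X_n]$ and $\sigma_n^2:=\Var[X_n]$.

The process goes back to Rao et al.~\cite{Rao}, who used it to describe the bonding of molecules. They showed that $n\le\mu_n\le n+\sqrt n$, and their simulations pointed to a normal limit. Chern, Jiu and Simonelli \cite{CJS} confirmed this. They found the leading term of every central moment, with relative error $O(n^{-1}\log n)$, and concluded that
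\begin{align}\label{eq:CLT}
\frac{X_n-n}{\sqrt n}\stackrel{w}{\longrightarrow}\mathcal N(0,1).
\end{align}
Limit laws of this kind for general decreasing Markov chains had been obtained through renewal approximation by Van Cutsem and Ycart \cite{VY} and by Alsmeyer and Marynych \cite{AM}. We are not aware of any earlier rate of convergence, local limit theorem or large deviation result for $X_n$.

In this paper, we evaluate $\bbP(X_n=m)$ asymptotically with no restriction at all on $m$. Some notation is needed. The probability that a shuffle of $k$ cards glues nothing is
\begin{align*}
q_k:=\frac{k+1}{k}\sum_{i=0}^{k+1}\frac{(-1)^i}{i!}.
\end{align*}
Let $\Pi$ be a Poisson process of rate one, let $\gamma$ be Euler's constant, and set
\begin{align*}
x_*:=\frac{1}{1-\log 2}=3.2588\ldots.
\end{align*}
For $0<x<x_*$, define
\begin{align}\label{eq:C-def}
C(x):=e^{1+\gamma x}x^x\,\bbE\left[\ind_{\{\Pi(1/x)\ge 1\}}\prod_{i=1}^\infty e^{1-x/i}\,q_{1+\Pi(i/x)}\right]
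\end{align}
and $H(x):=(1-x/x_*)^2\,C(x)$. Finally, with $\phi$ and $\Phi$ the standard normal density and distribution function, let
\begin{align*}
\psi(y):=\phi(y)+y\Phi(y)=\int_0^\infty \rho\,\phi(\rho-y)\,d\rho .
\end{align*}
Our main result is the following.

\begin{theorem}\label{th:main}
The function $C$ is real analytic on $(0,x_*)$ with $C(1)=1$, and $H$ extends to a positive continuous function on $[0,x_*]$ with $H(0)=e$. Write
\begin{align*}
x:=\frac mn,\qquad y:=\frac{m-x_*n}{x_*\sqrt n}.
\end{align*}
Then as $n\to+\infty$, uniformly for all integers $m\ge 1$,
\begin{align}\label{eq:main}
\bbP(X_n=m)=\left(1+O\Big(\frac{\log n}{\sqrt n}\Big)\right)\cdot
\begin{cases}
H(x)\,\dfrac{\psi(y)}{\phi(y)}\,n^{x}\,\dfrac{m^{n-1}e^{-m}}{(n-1)!}, & \text{if $m\le x_*n$},\\[12pt]
H(x_*)\,\psi(y)\,n^{x_*-\frac12}\,\dfrac{x_*^{\,n-1}}{2^{m}}, & \text{if $m>x_*n$}.
\end{cases}
\end{align}
The order of the error term in this formula cannot be improved.
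\end{theorem}

To read \eqref{eq:main}, note that $\psi(y)\asymp 1+|y|$ for $y\ge -1$, while for $y\le -1$,
\begin{align}\label{eq:psi}
\frac{\psi(y)}{\phi(y)}=\frac{1}{y^2}\int_0^\infty \rho\,e^{-\rho-\rho^2/(2y^2)}\,d\rho ,
\end{align}
where the integral is bounded away from $0$ and equals $1+O(y^{-2})$. So as long as $x$ stays below $x_*$ and away from it, the law of $X_n$ is a gamma density multiplied by $C(x)n^{x-1}$. Beyond $x_*$ the tail is geometric, and it comes from the rounds spent with two or three cards. The function $\psi$ describes the passage between the two regimes. On the exponential scale, we obtain the following large deviation theorem.

\begin{corollary}\label{coro:LD}
Let $I(x):=x-1-\log x$ for $0<x\le x_*$, and $I(x):=x\log 2-\log x_*$ for $x\ge x_*$. Then for fixed $0<a<1<b$,
\begin{align*}
\frac1n\log\bbP(X_n\le an)\to -I(a),\qquad \frac1n\log\bbP(X_n\ge bn)\to -I(b).
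\end{align*}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{coro:LD} from Theorem \ref{th:main}]
By \eqref{eq:main} and Stirling's formula, we have $\bbP(X_n=m)=(m+n)^{O(1)}e^{-nI(m/n)}$ for all $m\ge1$. The function $I$ is continuous, it decreases on $(0,1]$, and its derivative is bounded below by a positive constant on $[b,\infty)$. Summing over $m$ gives both limits.
\end{proof}

One ingredient in the proof of Theorem \ref{th:main} is an exact description of the distribution.

\begin{theorem}\label{th:sum}
For every $n\ge2$,
\begin{align*}
X_n\stackrel{d}{=}1+\sum_{k=2}^n W_k+\sum_{j=1}^{n-2}B_{n,j},
\end{align*}
where all summands are independent, $\bbP(W_k=i)=(1-q_k)q_k^i$ for $i\ge0$, and the $B_{n,j}$ are Bernoulli variables. In particular, the sequence $\{\bbP(X_n=m)\}_{m\ge1}$ is log-concave.
\end{theorem}

Representations of passage times by independent geometric variables are classical for birth-and-death chains with nonnegative eigenvalues; see Fill \cite{Fill} and the references there. The present chain, however, can jump to any lower state. Its Bernoulli summands come from the zeros of a weighted Eulerian polynomial, and these zeros are real by a theorem of Alexandersson and Nabawanda \cite{AN}.

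Our last two results sharpen the two main theorems of \cite{CJS} directly.

\begin{theorem}\label{th:cum}
For every $r\ge1$, the $r$-th cumulant of $X_n$ satisfies
\begin{align}\label{eq:cum}
\kappa_r(X_n)=(r-1)!\,n+r!\,\log n+c_r+O(n^{-1}),
\end{align}
where $\sum_{r\ge1}c_rt^r/r!:=\log C\big(\frac{1}{1-t}\big)$. Consequently, for every $r\ge2$,
\begin{align*}
\bbE\big[(X_n-\mu_n)^r\big]=\left(1+\frac{r\log n}{n}+O\Big(\frac1n\Big)\right)\cdot
\begin{cases}
(2M-1)!!\cdot n^M, & \text{if $r=2M$},\\
\tfrac23M(2M+1)!!\cdot n^M, & \text{if $r=2M+1$}.
\end{cases}
\end{align*}
\end{theorem}

\begin{theorem}\label{th:rate}
As $n\to+\infty$,
\begin{align}
\sup_{z\in\mathbb R}\left|\bbP\Big(\frac{X_n-\mu_n}{\sigma_n}\le z\Big)-\Phi(z)\right|&=\frac{5}{6\sqrt{2\pi n}}+O(n^{-1}),\label{eq:rate-1}\\
\sup_{z\in\mathbb R}\left|\bbP\Big(\frac{X_n-n}{\sqrt n}\le z\Big)-\Phi(z)\right|&=\frac{\log n}{\sqrt{2\pi n}}+O(n^{-1/2}).\label{eq:rate-2}
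\end{align}
\end{theorem}

The paper is arranged as follows. In Section \ref{sec:model}, we turn the shuffling process into an occupancy problem and prove Theorem \ref{th:sum}. Section \ref{sec:gf} gives the asymptotics of the probability generating function of $X_n$, together with an integral formula for $C$. In Section \ref{sec:central}, we deduce Theorems \ref{th:cum} and \ref{th:rate}. Theorem \ref{th:main} is proved in Section \ref{sec:main}, by contour integration when $m/n$ is bounded away from zero and by Poissonization otherwise.

\subsection*{Convention}

\begin{itemize}[leftmargin=*,align=left,itemsep=6pt]
\item We abbreviate $\veps_n:=n^{-1/2}\log n$. In asymptotic statements $n$ is assumed to be large, and $c$ denotes a positive constant that may change from line to line.
\item The relation $f\asymp g$ means that $f=O(g)$ and $g=O(f)$. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\mathcal H_m:=\sum_{i=1}^m 1/i$, with $\mathcal H_0=0$.
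\end{itemize}

\section{The shuffling model and its exact distribution}\label{sec:model}

\subsection{An occupancy formula}

The size of the deck is a Markov chain absorbed at $1$, and we put $X_1:=0$. Exactly $\binom{n-1}{k-1}k!\,q_k$ permutations of $[n]$ have $k$ blocks (see \cite[eq.~(1)]{Rao} or \cite[Section 2.1]{CJS}, where $k!\,q_k$ is called $A(k-1)$). Hence the transition probabilities are
\begin{align}\label{eq:p}
p_{n,k}=\frac kn\cdot\frac{q_k}{(n-k)!}\qquad(1\le k\le n).
\end{align}

\begin{lemma}\label{le:q}
We have $q_1=1$ and
\begin{align*}
q_2=q_3=\tfrac12>q_4=\tfrac{11}{24}>q_5>\cdots>e^{-1}.
\end{align*}
Moreover, the numbers $r_k:=kq_k-(k+1)e^{-1}$ satisfy $|r_k|\le 1/(k+1)!$.
\end{lemma}

\begin{proof}
The bound for $r_k$ is the remainder estimate for an alternating series, and it shows that $q_k\to e^{-1}$. A direct computation gives
\begin{align*}
q_k-q_{k+1}=\frac{1}{k(k+1)}\sum_{i=0}^{k-1}\frac{(-1)^i}{i!},
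\end{align*}
which is positive for $k\ge3$.
\end{proof}

\begin{lemma}\label{le:occ}
Let $n\ge2$ and $m\ge1$. Throw $n-1$ balls independently and uniformly into boxes $1,\ldots,m$, and let $N_i$ be the total number of balls in the first $i$ boxes. Then
\begin{align}\label{eq:occ}
\bbP(X_n=m)=\frac{m^{n-1}}{n!}\,\bbE\left[\ind_{\{N_1\ge1\}}\prod_{i=1}^{m-1}q_{1+N_i}\right].
\end{align}
\end{lemma}

\begin{proof}
The event $\{X_n=m\}$ consists of the trajectories $n=k_m\ge\cdots\ge k_1>k_0=1$. The factors $k/n$ in \eqref{eq:p} telescope, so such a trajectory has probability
\begin{align*}
\frac1{n!}\cdot\frac{(n-1)!}{\prod_{i=1}^m(k_i-k_{i-1})!}\cdot\prod_{i=1}^{m-1}q_{k_i}.
\end{align*}
The middle factor counts the placements of the balls with $1+N_i=k_i$ for all $i$.
\end{proof}

\subsection{Connection with Eulerian polynomials}

Let $G_n(u):=\bbE[u^{X_n}]$. For a permutation $\pi\in\mathfrak S_r$, let $\Des\pi:=\{j\in[r-1]:\pi(j)>\pi(j+1)\}$ be its descent set.

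\begin{theorem}
For $n\ge2$,
\begin{align}\label{eq:G}
G_n(u)=\frac{u}{n!}\cdot\frac{D_n(u)}{\prod_{k=2}^n(1-q_ku)},\quad\text{where}\quad D_n(u):=\sum_{\pi\in\mathfrak S_{n-1}}\ \prod_{j\in\Des\pi}(q_{j+1}u).
\end{align}
\end{theorem}

\begin{proof}
We use the sorting argument from the theory of $P$-partitions \cite[Section 3.15]{Sta}. Consider a placement in Lemma \ref{le:occ} with $N_1\ge1$. List the balls as $\pi(1),\ldots,\pi(n-1)$ by increasing box number, and by increasing label within a box. Let $1=b_1\le\cdots\le b_{n-1}$ be their boxes, and put $b_n:=m$ and $d_j:=b_{j+1}-b_j$.

As $m$ and the placement vary, each tuple $(\pi;d_1,\ldots,d_{n-1})$ with $d_j\ge1$ for $j\in\Des\pi$ and $d_j\ge0$ for the other $j$ arises exactly once. Also, $m=1+\sum_jd_j$, and $N_i=j$ for exactly $d_j$ indices $i\in[m-1]$. By \eqref{eq:occ}, the tuple contributes $\frac{u}{n!}\prod_{j=1}^{n-1}(q_{j+1}u)^{d_j}$ to $G_n(u)$. It remains to sum the geometric series.
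\end{proof}

\begin{example}
With $v=u/2$, we have
\begin{align*}
G_2(u)=\frac{v}{1-v},\qquad G_3(u)=\frac{v(1+v)}{3(1-v)^2},\qquad G_4(u)=\frac{v(1+4v+v^2)}{(1-v)^2(12-11v)}.
\end{align*}
\end{example}

The next lemma is a special case of \cite[Theorem 20]{AN}, which allows arbitrary positive weights. The recurrence behind it is the one exploited by Savage and Visontai \cite{SV}. We include a short proof.

\begin{lemma}\label{le:real}
All zeros of $D_n$ are real and negative.
\end{lemma}

\begin{proof}
As $D_n$ has positive coefficients, it suffices to show that $D_n(u)\ne0$ when $\theta:=\arg u\in(0,\pi)$. For $1\le k\le r$, let $f_{r,k}$ be the sum of $\prod_{j\in\Des\pi}(q_{j+1}u)$ over those $\pi\in\mathfrak S_r$ whose last entry is the $k$-th largest. Then $f_{1,1}=1$ and $f_{n,1}=D_n(u)$, and deleting the last entry gives
\begin{align*}
f_{r+1,k}=\sum_{i=k}^{r}f_{r,i}+q_{r+1}u\sum_{i=1}^{k-1}f_{r,i}\qquad(1\le k\le r+1).
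\end{align*}
We claim that $f_{r,1},\ldots,f_{r,r}$ are nonzero and have arguments $\alpha_1\le\cdots\le\alpha_r\le\alpha_1+\theta$. This is clear for $r=1$.

Assume the claim for $r$. For $i\in[r]$, put $z_i:=f_{r,i}$ and $z_{r+i}:=q_{r+1}uz_i$, the latter with argument $\alpha_{r+i}:=\alpha_i+\theta$. Then $\alpha_1\le\cdots\le\alpha_{2r}$, and any $r+1$ consecutive $z_i$ lie in a sector of opening $\theta<\pi$. Hence $f_{r+1,k}=z_k+\cdots+z_{k+r-1}$ is nonzero and has an argument $\beta_k\in[\alpha_k,\alpha_{k+r-1}]$. To pass from $k$ to $k+1$, we add a term of largest argument and then remove a term of smallest argument. Neither step decreases the argument of the sum, so $\beta_k\le\beta_{k+1}$. Finally, $f_{r+1,r+1}=q_{r+1}uf_{r+1,1}$ gives $\beta_{r+1}=\beta_1+\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sum}]
The polynomial $D_n$ has degree $n-2$ and constant term $1$. By Lemma \ref{le:real}, it equals $\prod_{j=1}^{n-2}(1+\rho_ju)$ with all $\rho_j>0$. Since $G_n(1)=1$, we may rewrite \eqref{eq:G} as
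\begin{align}\label{eq:G-prod}
G_n(u)=u\prod_{k=2}^n\frac{1-q_k}{1-q_ku}\prod_{j=1}^{n-2}\frac{1+\rho_ju}{1+\rho_j}.
\end{align}
This is the asserted representation. Geometric and Bernoulli laws are log-concave, and convolution preserves this property.
\end{proof}

\section{Asymptotics for the generating function}\label{sec:gf}

The factors with $k=2$ and $k=3$ in \eqref{eq:G-prod} both equal $1/(2-u)$. We remove them by setting
\begin{align*}
g_n(u):=(2-u)^2G_n(u).
\end{align*}
Thus $g_1(u)=(2-u)^2$ and $g_2(u)=u(2-u)$. For $n\ge3$, the function $g_n$ is a probability generating function, analytic in $|u|<24/11$. By \eqref{eq:p},
\begin{align}\label{eq:g-rec}
ng_n(u)=u\sum_{k=1}^n\frac{kq_k}{(n-k)!}\,g_k(u)\qquad(n\ge2).
\end{align}
We shall substitute $u=e^{1-1/x}$. Then $x=x_*$ corresponds to $u=2$, and
\begin{align*}
x_1:=\frac{1}{\log(4/3)}=3.47\ldots
\end{align*}
corresponds to $u=3e/4$, which lies between $2$ and $24/11$.

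\subsection{Near the positive axis}

The following estimate is of the quasi-power type studied by Hwang \cite{Hwang}. We derive it by singularity analysis (cf.~\cite[Chapter VI]{FS}).

\begin{theorem}\label{th:g}
There is a function $K$, analytic near $(0,x_1)$ and positive on $(0,x_*]$, with the following property. Every compact interval $J\subset(0,x_1)$ has a complex neighborhood on which, uniformly,
\begin{align}\label{eq:g}
g_n\big(e^{1-1/x}\big)=x^nn^{x-1}\big(K(x)+O(n^{-1})\big).
\end{align}
\end{theorem}

\begin{proof}
Put $s:=1/x$, $u:=e^{1-s}$ and $\alpha:=1/(e^s-1)$. Choose a compact complex neighborhood of $J$ and a number $\eta\in(0,\frac13)$ so that on this neighborhood,
\begin{align*}
\Re s>\log\tfrac43,\qquad 0<\Re x<4,\qquad |1+2\pi\ii jx|\ge1+3\eta\quad(j\in\mathbb Z\setminus\{0\}).
\end{align*}
Then $|u|<3e/4$ and $|\alpha|<3$. All functions below are analytic in $x$, and all estimates are uniform in $x$.

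The factors of $g_n=g_n(u)$ in \eqref{eq:G-prod} are uniformly bounded, so $g_n$ grows at most exponentially. Hence
\begin{align*}
F(v):=\sum_{n\ge3}g_n\cdot(sv)^n
\end{align*}
converges near $v=0$. Write $z=sv$, multiply \eqref{eq:g-rec} by $z^n$, and sum over $n\ge3$. Using $kq_k=(k+1)e^{-1}+r_k$ for $k\ge3$, we get
\begin{align}\label{eq:ODE}
vF'(v)=e^{-s(1-v)}\big(vF'(v)+F(v)\big)+R(v),
\end{align}
where
\begin{align*}
R(v):=ue^{z}\bigg(g_1z+g_2z^2+\sum_{k\ge3}r_kg_kz^k\bigg)-ug_1z-2g_2z^2.
\end{align*}
The point of this splitting is that $R$ is \emph{entire}, by Lemma \ref{le:q}. Also, \eqref{eq:ODE} shows that $R(v)=O(v^3)$ at the origin.

In the disk $|v|<1+3\eta$, the only zero of $e^{s(1-v)}-1$ is $v=1$. We may therefore define analytic functions $b$ and $L$ in this disk by $b(1)=0$ and
\begin{align*}
\frac{1}{v(e^{s(1-v)}-1)}=\frac\alpha v+\frac{x}{1-v}+b'(v),\qquad L(v):=\frac{(1-v)e^{-b(v)}R(v)}{1-e^{-s(1-v)}}.
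\end{align*}
For small $v>0$, equation \eqref{eq:ODE} now reads
\begin{align*}
\frac{d}{dv}\Big(v^{-\alpha}(1-v)^xe^{-b(v)}F(v)\Big)=v^{-\alpha-1}(1-v)^{x-1}L(v).
\end{align*}
Both $F$ and $L$ are $O(v^3)$, and $|\alpha|<3$. So we can integrate from $0$ to obtain
\begin{align}
F(v)&=v^\alpha(1-v)^{-x}e^{b(v)}\int_0^vw^{-\alpha-1}(1-w)^{x-1}L(w)\,dw\label{eq:F-int}\\
&=(1-v)^{-x}e^{b(v)}\int_0^1\tau^{-\alpha-1}(1-\tau v)^{x-1}L(\tau v)\,d\tau.\notag
\end{align}
The second expression continues $F$ analytically to the disk $|v|<1+3\eta$ slit along $[1,1+3\eta)$. Define
\begin{align}\label{eq:K}
K(x):=\frac1{\Gamma(x)}\int_0^1w^{-\alpha-1}(1-w)^{x-1}L(w)\,dw.
\end{align}
In \eqref{eq:F-int}, write $\int_0^v=\int_0^1-\int_v^1$. The substitution $w=1-\tau(1-v)$ shows that $\int_v^1$ is $(1-v)^x$ times a function analytic in $|v-1|<3\eta$. Therefore,
\begin{align}\label{eq:F-local}
F(v)=\Gamma(x)K(x)\,v^\alpha e^{b(v)}(1-v)^{-x}+F_0(v),
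\end{align}
with $F_0$ analytic in $|v-1|<3\eta$.

Expand $v^\alpha e^{b(v)}=\sum_{j\ge0}a_j(1-v)^j$, where $a_0=1$. The function
\begin{align*}
F(v)-\Gamma(x)K(x)\sum_{j=0}^3a_j(1-v)^{j-x}
\end{align*}
is bounded in the slit disk of radius $1+\eta$, and its jump across the slit at $1+\rho$ is $O(\rho^{4-\Re x})$. By Cauchy's formula on the boundary of this slit disk, its $n$-th Taylor coefficient is
\begin{align*}
O\left(\int_0^\eta\rho^{4-\Re x}(1+\rho)^{-n}\,d\rho+(1+\eta)^{-n}\right)=O(n^{\Re x-5}).
\end{align*}
The $n$-th coefficient of $(1-v)^{-a}$ is $n^{a-1}\big(1/\Gamma(a)+O(n^{-1})\big)$, uniformly for bounded complex $a$. This proves \eqref{eq:g}.

It remains to prove positivity. Let $0<x\le x_*$, so that $0<u\le2$. The numbers $h_n:=ng_ns^n$ are then nonnegative, and positive for $n\ge3$. In particular, $K(x)\ge0$. Suppose that $K(x)=0$. By \eqref{eq:F-local}, the radius of convergence of $F$ exceeds $1$, so $\sum_nh_n<\infty$. Now \eqref{eq:g-rec} says that
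\begin{align*}
h_n=\sum_{k=1}^n eq_k\,h_k\cdot\frac{e^{-s}s^{n-k}}{(n-k)!}.
\end{align*}
Summing over $n\ge3$ and dropping the terms with $k\le2$ gives $\sum_{n\ge3}h_n\ge\sum_{k\ge3}eq_kh_k$. This is impossible, because $eq_k>1$ for all $k$.
\end{proof}

From now on, we fix $x_2\in(x_*,x_1)$ such that $K>0$ on $(0,x_2]$, and we put
\begin{align}\label{eq:C-tilde}
\widetilde C(x):=\frac{K(x)}{(2-e^{1-1/x})^2},\qquad \widetilde H(x):=\Big(1-\frac{x}{x_*}\Big)^2\widetilde C(x).
\end{align}
The function $\widetilde H$ is analytic and positive on $(0,x_2]$, with $\widetilde H(x_*)=x_*^2K(x_*)/4$. Since $g_n(1)=1$, we have $\widetilde C(1)=1$.

\begin{remark}\label{rem:C}
We show in Subsection \ref{sec:end}, without using Section \ref{sec:central}, that $\widetilde C=C$ on $(0,x_*)$. Thus \eqref{eq:K} and \eqref{eq:C-tilde} give a second formula for $C$, in terms of a series that converges factorially fast.
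\end{remark}

\subsection{Away from the positive axis}

On the rest of a circle, the factorization supplies the bound that we need.

\begin{lemma}\label{le:decay}
Fix $\delta>0$. There is a constant $c>0$ such that
\begin{align*}
\big|g_n(ue^{\ii\vartheta})\big|\le g_n(u)\,e^{-cn\vartheta^2}
\end{align*}
whenever $n\ge4$, $|\vartheta|\le\pi$, and $u=e^{1-1/x}$ with $\delta\le x\le x_2$.
\end{lemma}

\begin{proof}
The modulus of each linear factor in \eqref{eq:G-prod} is largest at $\vartheta=0$. For $4\le k\le n$, the number $\rho:=q_ku$ lies in $[e^{-1/\delta},1)$, and so
\begin{align*}
\frac{|1-\rho e^{\ii\vartheta}|^2}{(1-\rho)^2}=1+\frac{4\rho\sin^2(\vartheta/2)}{(1-\rho)^2}\ge e^{c\vartheta^2}.
\end{align*}
Multiplying these $n-3$ inequalities gives the result.
\end{proof}

\section{Cumulants and the rate of convergence}\label{sec:central}

Take $x=1/(1-t)$ in Theorem \ref{th:g}. In a fixed complex disk around $t=0$, we obtain
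\begin{align}\label{eq:cgf}
\log\bbE\big[e^{tX_n}\big]=-n\log(1-t)+\frac{t}{1-t}\log n+\log\widetilde C\Big(\frac1{1-t}\Big)+O(n^{-1}).
\end{align}

\begin{proof}[Proof of Theorem \ref{th:cum}]
By Cauchy's inequalities, \eqref{eq:cgf} may be differentiated $r$ times at $t=0$. With Remark \ref{rem:C}, this gives \eqref{eq:cum}.

The $r$-th central moment is the sum of $\prod_B\kappa_{|B|}$ over the partitions of $[r]$ into sets $B$ of size at least $2$. For $r=2M$ or $2M+1$, the partitions with fewer than $M$ sets contribute $O(n^{M-1})$. The other partitions contribute, respectively,
\begin{align*}
(2M-1)!!\,\kappa_2^M\qquad\text{and}\qquad \tbinom{2M+1}{3}(2M-3)!!\,\kappa_3\kappa_2^{M-1}=\tfrac13M(2M+1)!!\,\kappa_3\kappa_2^{M-1},
\end{align*}
where $(-1)!!=1$. It remains to insert $\kappa_2=n+2\log n+O(1)$ and $\kappa_3=2(n+3\log n)+O(1)$.
\end{proof}

Theorem \ref{th:rate} rests on the next expansion, which has the form found by Esseen \cite{Ess} for lattice random walks. Here $\{\cdot\}$ denotes the fractional part.

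\begin{theorem}\label{th:edge}
Uniformly for real $z$,
\begin{align*}
\bbP\Big(\frac{X_n-\mu_n}{\sigma_n}\le z\Big)=\Phi(z)+\frac{\phi(z)}{\sqrt n}\left(\frac{1-z^2}{3}+\frac12-\{\mu_n+\sigma_nz\}\right)+O(n^{-1}).
\end{align*}
\end{theorem}

\begin{proof}
Let $f(\theta):=\bbE[e^{-\ii\theta(X_n-\mu_n)/\sigma_n}]$ and $a:=\kappa_3/(6\sigma_n^3)=1/(3\sqrt n)+O(n^{-1})$. For $|\theta|\le\pi\sigma_n$, we claim that
\begin{align*}
f(\theta)=e^{-\theta^2/2}(1+\ii a\theta^3)+O\big(n^{-1}\theta^4e^{-c\theta^2}\big).
\end{align*}
Indeed, if $|\theta|\le n^{1/6}$, then \eqref{eq:cgf} gives $\log f(\theta)=-\theta^2/2+\ii a\theta^3+O(\theta^4/n)$. For larger $|\theta|$, we use $|G_n(e^{\ii\vartheta})|\le|g_n(e^{\ii\vartheta})|$ and Lemma \ref{le:decay} with $x=1$, and then decrease $c$.

For an integer $j$, the mean value of $\sin((j+\frac12)\vartheta)/\sin(\vartheta/2)$ over $[-\pi,\pi]$ is the sign of $j+\frac12$. Apply this with $j=m-X_n$, where $m$ is an integer, and put $z':=(m+\frac12-\mu_n)/\sigma_n$. Since $1/(2\sigma_n\sin\frac{\theta}{2\sigma_n})=1/\theta+O(|\theta|/n)$ for $|\theta|\le\pi\sigma_n$, we get
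\begin{align*}
\bbP(X_n\le m)&=\frac12+\frac1{2\pi}\int_{-\pi\sigma_n}^{\pi\sigma_n}\frac{\Im\big(e^{\ii z'\theta}f(\theta)\big)}{2\sigma_n\sin\frac{\theta}{2\sigma_n}}\,d\theta\\
&=\frac12+\frac1{2\pi}\int_{-\infty}^{\infty}e^{-\theta^2/2}\Big(\frac{\sin z'\theta}{\theta}+a\theta^2\cos z'\theta\Big)d\theta+O(n^{-1})\\
&=\Phi(z')+a(1-z'^2)\phi(z')+O(n^{-1}).
\end{align*}
Now take $m=\lfloor\mu_n+\sigma_nz\rfloor$, so that $z'-z=(\frac12-\{\mu_n+\sigma_nz\})/\sigma_n$, and apply Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
The function $e^{-z^2/2}\big(\frac13|1-z^2|+\frac12\big)$ is at most $\frac56$ for $|z|\le1$, and at most $\frac{2}{3e}+\frac16$ for $|z|\ge1$. So Theorem \ref{th:edge} gives the upper bound in \eqref{eq:rate-1}. The choice $z=(\lfloor\mu_n\rfloor-\mu_n)/\sigma_n$ gives the lower bound.

By \eqref{eq:rate-1} and \eqref{eq:cum}, we have $\bbP(X_n\le n+z\sqrt n)=\Phi(z-\veps_n)+O(n^{-1/2})$ uniformly in $z$. Since $\sup_z|\Phi(z-\veps_n)-\Phi(z)|=\veps_n/\sqrt{2\pi}+O(\veps_n^3)$, we obtain \eqref{eq:rate-2}.
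\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We treat two overlapping ranges of $m$ by different methods, and then match the answers.

\subsection{Asymptotic relation for $m\ge\delta n$}

Fix $\delta\in(0,1)$. The constants in this subsection depend only on $\delta$.

\begin{theorem}\label{th:upper}
With $\widetilde H$ in place of $H$, the relation \eqref{eq:main} holds uniformly for $m\ge\delta n$.
\end{theorem}

As $m/n$ passes $x_*$, the saddle point of Cauchy's integral crosses the double pole of $G_n$ at $u=2$; compare van der Waerden \cite{vdW} for the classical treatment of a pole near a saddle point. For $\xi\in[\delta,x_2]$ with $\xi\ne x_*$, define
\begin{align*}
\mathcal I(\xi):=\frac1{2\pi\ii}\oint_{|u|=e^{1-1/\xi}}\frac{g_n(u)}{(2-u)^2}\,\frac{du}{u^{m+1}}.
\end{align*}

\begin{lemma}\label{le:I}
Put $\lambda:=\sqrt n\,(\xi/x_*-1)$ and $z:=(m-n\xi)/(\xi\sqrt n)$. Uniformly in $\xi$ and $m$,
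\begin{align}\label{eq:I}
\mathcal I(\xi)=\widetilde H(\xi)\,\xi^{n-1}n^{\xi-\frac12}e^{-m(1-1/\xi)}\left(\int_0^\infty\rho\,e^{-\rho|\lambda|}\phi(z\pm\rho)\,d\rho+O\Big(\frac{\veps_n}{\lambda^2}\Big)\right),
\end{align}
where $\pm$ is the sign of $\lambda$.
\end{lemma}

\begin{proof}
Write $u=e^{t+\ii\vartheta}$ with $t:=1-1/\xi$ and $\vartheta=\theta/(\xi\sqrt n)\in[-\pi,\pi]$. We first show that
\begin{align}\label{eq:chi}
\frac{e^{-\ii\theta\sqrt n}\,g_n(e^{t+\ii\vartheta})}{K(\xi)\,\xi^nn^{\xi-1}}=e^{-\theta^2/2}+O\big(\veps_ne^{-c\theta^2}\big).
\end{align}
Note that $t+\ii\vartheta=1-1/\xi'$ with $\xi':=\xi/(1-\ii\theta/\sqrt n)$. For $|\theta|\le n^{1/6}$, Theorem \ref{th:g} shows that the left-hand side of \eqref{eq:chi} equals
\begin{multline*}
e^{-\ii\theta\sqrt n}\Big(1-\frac{\ii\theta}{\sqrt n}\Big)^{-n}n^{\xi'-\xi}\,\frac{K(\xi')+O(n^{-1})}{K(\xi)}\\
=\exp\left(-\frac{\theta^2}{2}+O\Big(\frac{|\theta|^3}{\sqrt n}+(1+|\theta|)\veps_n\Big)\right).
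\end{multline*}
The error in the exponent is bounded, so \eqref{eq:chi} follows. For $|\theta|>n^{1/6}$, it follows from Lemma \ref{le:decay} after decreasing $c$.

Next, $t+\ii\vartheta-\log2=(\lambda+\ii\theta)/(\xi\sqrt n)$. This point stays in a compact subset of the strip $|\Im\zeta|<2\pi$, where $(e^\zeta-1)/\zeta$ is analytic and has no zeros. Hence
\begin{align}\label{eq:pole}
\left(\frac{2-e^t}{2-e^{t+\ii\vartheta}}\right)^2=\frac{\lambda^2}{(\lambda+\ii\theta)^2}\left(1+O\Big(\frac{|\theta|}{\sqrt n}\Big)\right).
\end{align}
We also have $e^{-\ii m\vartheta}=e^{-\ii\theta\sqrt n}e^{-\ii z\theta}$. Since $|\lambda/(\lambda+\ii\theta)|\le1$, the relations \eqref{eq:chi} and \eqref{eq:pole} give
\begin{align*}
\mathcal I(\xi)=\frac{\widetilde C(\xi)\,\xi^nn^{\xi-1}e^{-mt}}{\xi\sqrt n}\left(\frac{\lambda^2}{2\pi}\int_{-\infty}^\infty\frac{e^{-\theta^2/2-\ii z\theta}}{(\lambda+\ii\theta)^2}\,d\theta+O(\veps_n)\right).
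\end{align*}
Finally, $\lambda^2\widetilde C(\xi)=n\widetilde H(\xi)$ and $(\lambda+\ii\theta)^{-2}=\int_0^\infty\rho\,e^{-\rho(|\lambda|\pm\ii\theta)}\,d\rho$. Interchanging the two integrals yields \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We shall use Stirling's formula in the form
\begin{align}\label{eq:Stirling}
\frac{m^{n-1}e^{-m}}{(n-1)!}=\frac{x^{n-1}e^{n-m}}{\sqrt{2\pi n}}\big(1+O(n^{-1})\big).
\end{align}

\emph{Case 1: $y\le-1$.} Take $\xi=x$, so that $\lambda=y$ and $z=0$. The circle has radius less than $2$, and hence $\bbP(X_n=m)=\mathcal I(x)$. The integral in \eqref{eq:I} equals $\psi(y)/(\sqrt{2\pi}\,\phi(y))$, which is of order $y^{-2}$ by \eqref{eq:psi}. So the relative error in \eqref{eq:I} is $O(\veps_n)$, and \eqref{eq:Stirling} gives the first line of \eqref{eq:main}.

\emph{Case 2: $y\ge-1$.} Put
\begin{align*}
\Lambda:=\widetilde H(x_*)\,n^{x_*-\frac12}x_*^{\,n-1}2^{-m}.
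\end{align*}
Take $\xi=x_*(1+n^{-1/2})$, so that $\lambda=1$ and $z=(y-1)/(1+n^{-1/2})\ge-2$. We have
\begin{align*}
e^{-m(1-1/\xi)}=2^{-m}e^{-\sqrt n-z},\qquad \xi^{n-1}=x_*^{\,n-1}e^{\sqrt n-\frac12}\big(1+O(n^{-1/2})\big).
\end{align*}
Thus the factor in front of the parentheses in \eqref{eq:I} is $\Lambda e^{-z-\frac12}(1+O(\veps_n))$. The integral there is bounded, and $e^{-z-\rho-\frac12}\phi(z+\rho)=\phi(z+\rho+1)$. It follows that
\begin{align}\label{eq:I-2}
\mathcal I(\xi)=\Lambda\big(\psi(-z-1)+O(\veps_ne^{-z})\big).
\end{align}

The radius now lies between $2$ and $24/11$, so the circle encloses the pole at $u=2$ and no other pole of $G_n$. By the residue theorem,
\begin{align*}
\bbP(X_n=m)-\mathcal I(\xi)=\frac{g_n(2)}{2^{m+2}}\left(m+1-\frac{2g_n'(2)}{g_n(2)}\right).
\end{align*}
Theorem \ref{th:g} gives $\log g_n(e^t)=-n\log(1-t)+\frac{t}{1-t}\log n+O(1)$ in a disk around $t=\log2$. By Cauchy's inequality, $2g_n'(2)/g_n(2)=x_*n+x_*^2\log n+O(1)$. Recalling that $\widetilde H(x_*)=x_*^2K(x_*)/4$, we find that
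\begin{align}\label{eq:res}
\bbP(X_n=m)-\mathcal I(\xi)=\Lambda\big(1+O(n^{-1})\big)\big(y-x_*\veps_n+O(n^{-1/2})\big).
\end{align}
Now $z+1=y+O((1+|y|)/\sqrt n)$, while $0\le\psi'\le1$ and $y+\psi(-y)=\psi(y)$. Adding \eqref{eq:I-2} and \eqref{eq:res}, we arrive at
\begin{align}\label{eq:fine}
\frac{\bbP(X_n=m)}{\Lambda}=\psi(y)-x_*\veps_n+O(\veps_ne^{-z})+O\Big(\frac{1+|y|}{\sqrt n}\Big).
\end{align}
Since $z\ge-2$ and $\psi(y)\asymp1+|y|$, this is $\psi(y)(1+O(\veps_n))$. The second line of \eqref{eq:main} therefore holds for all $y\ge-1$.

It remains to compare the two lines of \eqref{eq:main} when $-1\le y\le0$. Here $x=x_*(1+y/\sqrt n)$ and $y\sqrt n+n-m=-m\log2$. Hence \eqref{eq:Stirling} equals
\begin{align*}
n^{-1/2}x_*^{\,n-1}2^{-m}\phi(y)\big(1+O(n^{-1/2})\big).
\end{align*}
Also, $\widetilde H(x)n^x=\widetilde H(x_*)n^{x_*}(1+O(\veps_n))$. So the two lines agree up to a factor $1+O(\veps_n)$.
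\end{proof}

\subsection{Asymptotic relation for $m\le x_0n$}

The preceding estimates are not uniform as $m/n\to0$, so we return to the occupancy formula. Fix $x_0\in(0,x_*)$ and $p>1$ with $p^2x_0<x_*$, and let $p'$ be the conjugate exponent of $p$. The constants in this subsection depend only on these choices.

\begin{theorem}\label{th:lower}
The function $C$ in \eqref{eq:C-def} is finite, positive and continuous on $(0,x_0]$, and $C(0+)=e$. Uniformly for $1\le m\le x_0n$, with $x=m/n$,
\begin{align}\label{eq:lower}
\bbP(X_n=m)=C(x)\,n^x\,\frac{m^{n-1}e^{-m}}{n!}\big(1+O(\veps_n)\big).
\end{align}
\end{theorem}

Put $\ell(j):=\log(eq_{j+1})$ for $j\ge1$, and $\ell(0):=\ell(1)=1/x_*$. By Lemma \ref{le:q}, the sequence $\ell$ is positive and nonincreasing, and
\begin{align}\label{eq:ell}
\ell(j)=\frac1{j+1}+O\Big(\frac1{(j+1)^2}\Big).
\end{align}
If $N$ is a binomial or Poisson variable with mean $\lambda$, then shifting the index of summation shows that $\bbE[1/((N+1)\cdots(N+r))]\le\lambda^{-r}$ for every positive integer $r$. Hence, for each fixed $r\ge1$,
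\begin{align}\label{eq:neg}
\big\|(N+1)^{-1}\big\|_r=O(\lambda^{-1}).
\end{align}
For real $x>0$ and integers $m\ge1$, define
\begin{align*}
S_m(x):=\sum_{i=1}^{m-1}\ell\big(\Pi(i/x)\big),\qquad Z_m(x):=S_m(x)-x\mathcal H_{m-1},
\end{align*}
and
\begin{align*}
Q_m(x):=\bbE\big[\ind_{\{\Pi(1/x)\ge1\}}e^{Z_m(x)}\big].
\end{align*}

\begin{lemma}\label{le:exp}
Uniformly for $m\ge1$ and $0<x\le px_0$, we have $\|e^{S_m(x)}\|_p=O(m^x)$.
\end{lemma}

\begin{proof}
Let $\nu:=\lceil m/x\rceil$, and let $E_j$ be the time that $\Pi$ spends at level $j$. The $E_j$ are independent exponential variables of mean $1$. Since $\ell(\Pi(\tau))$ is nonincreasing in $\tau$,
\begin{align*}
S_m(x)\le x\int_0^\nu\ell\big(\Pi(\tau)\big)\,d\tau\le x\sum_{j=0}^{\nu-1}\ell(j)E_j+x\nu\ell(\nu).
\end{align*}
The last term is bounded, and $px\ell(j)\le p^2x_0/x_*<1$ for every $j$. By \eqref{eq:ell},
\begin{align*}
\bbE\big[e^{pS_m(x)}\big]=O\bigg(\prod_{j=0}^{\nu-1}\frac1{1-px\ell(j)}\bigg)=O(\nu^{px}).
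\end{align*}
Finally, $\nu^x\le m^x(1+1/x)^x\le em^x$.
\end{proof}

\begin{lemma}\label{le:Q}
The product in \eqref{eq:C-def} converges almost surely for $0<x\le x_0$, and $Q(x):=e^{-1-\gamma x}x^{-x}C(x)$ satisfies, uniformly for such $x$ and for $m\ge1$,
\begin{align}\label{eq:Q}
Q_m(x)=Q(x)+O\big(x^{3/2}m^{-1/2}\big).
\end{align}
Moreover, $Q$ is positive and continuous on $(0,x_0]$, and $Q(0+)=1$.
\end{lemma}

\begin{proof}
Let $N$ be a Poisson variable with mean $\lambda\ge1/x_*$, so that $\|N+1-\lambda\|_{2p'}=O(\sqrt\lambda)$. By \eqref{eq:ell},
\begin{align*}
\Big|\ell(N)-\frac1\lambda\Big|\le\frac{|N+1-\lambda|}{\lambda(N+1)}+O\Big(\frac1{(N+1)^2}\Big).
\end{align*}
The Cauchy--Schwarz inequality and \eqref{eq:neg} then give $\|\ell(N)-1/\lambda\|_{p'}=O(\lambda^{-3/2})$. Take $\lambda=i/x$ and sum over $i\ge m$. We see that $Z_m=Z_m(x)$ converges almost surely to a finite limit $Z_\infty$, and that
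\begin{align*}
\|Z_\infty-Z_m\|_{p'}=O\big(x^{3/2}m^{-1/2}\big).
\end{align*}
On the event $\{\Pi(1/x)\ge1\}$, the product in \eqref{eq:C-def} is $e^{Z_\infty}$. Thus
\begin{align*}
Q(x)=\bbE\big[\ind_{\{\Pi(1/x)\ge1\}}e^{Z_\infty}\big]>0.
\end{align*}
Since $\mathcal H_{m-1}\ge\log m$, Lemma \ref{le:exp} and Fatou's lemma show that $\|e^{Z_m}\|_p$ and $\|e^{Z_\infty}\|_p$ are $O(1)$. Now \eqref{eq:Q} follows from $|e^a-e^b|\le|a-b|(e^a+e^b)$ and H\"older's inequality.

Each $Q_m$ is continuous by bounded convergence, so the uniform limit $Q$ is continuous. Lastly, $Q_1(x)=1-e^{-1/x}$, and \eqref{eq:Q} with $m=1$ gives $Q(0+)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
The assertions on $C$ follow from Lemma \ref{le:Q}. Throw $k$ balls into $m$ boxes, define $N_i$ as in Lemma \ref{le:occ}, and write $\bbE_k$ for the corresponding expectation. Put
\begin{align*}
S:=\sum_{i=1}^{m-1}\ell(N_i),\qquad w(k):=\bbE_k\big[\ind_{\{N_1\ge1\}}e^{S}\big].
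\end{align*}
Then \eqref{eq:occ} becomes
\begin{align}\label{eq:w}
\bbP(X_n=m)=\frac{m^{n-1}e^{1-m}}{n!}\,w(n-1).
\end{align}
If the number of balls is instead a Poisson variable $T$ of mean $n$, then $(N_i)_{i\le m}$ is distributed as $(\Pi(i/x))_{i\le m}$. Since $x\mathcal H_{m-1}=x\log m+\gamma x+O(n^{-1})$ and $x^{3/2}m^{-1/2}=xn^{-1/2}$, Lemma \ref{le:Q} gives
\begin{align}\label{eq:wT}
\bbE[w(T)]=e^{x\mathcal H_{m-1}}Q_m(x)=m^x\big(e^{\gamma x}Q(x)+O(n^{-1/2})\big).
\end{align}
We now compare $\bbE[w(T)]$ with $w(n-1)$.

Let $|k-n|\le n^{2/3}$. For large $n$, we have $m/k\le px_0$ and $m^{m/k}=O(m^x)$. Adding a ball never increases $S$, and a Poisson variable of large mean $k$ is at most $k$ with probability at least $\frac13$. By Lemma \ref{le:exp},
\begin{align}\label{eq:Ek}
\bbE_k\big[e^{pS}\big]\le3\,\bbE\big[e^{pS_m(m/k)}\big]=O(m^{px}).
\end{align}
In particular, $w(n-1)=O(m^x)$.

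Next, add one ball to the $k$ balls already thrown. It raises $N_i$ by one with probability $i/m$, independently of the other balls. By \eqref{eq:ell}, this changes $\ell(N_i)$ by $O((N_i+1)^{-2})$. The indicator of $\{N_1\ge1\}$ changes only if $N_1=0$ and the new ball falls into the first box, and $\ind_{\{N_1=0\}}\le(N_1+1)^{-2}$. Therefore,
\begin{align*}
w(k+1)-w(k)=O\left(\sum_{i=1}^m\frac im\,\bbE_k\Big[\frac{e^S}{(N_i+1)^2}\Big]\right).
\end{align*}
Here $N_i$ is binomial with mean $ik/m$. So H\"older's inequality, \eqref{eq:neg} and \eqref{eq:Ek} yield
\begin{align*}
w(k+1)-w(k)=O\left(m^x\sum_{i=1}^m\frac{m}{ik^2}\right)=O\Big(m^x\,\frac{\log n}{n}\Big).
\end{align*}
As $\bbE|T-n+1|=O(\sqrt n)$, the event $\{|T-n|\le n^{2/3}\}$ contributes $O(m^x\veps_n)$ to $\bbE|w(T)-w(n-1)|$. The complementary event has probability $O(e^{-cn^{1/3}})$. Since $\|w(T)\|_p\le\|e^{S_m(x)}\|_p=O(m^x)$, H\"older's inequality shows that it also contributes $O(m^x\veps_n)$. With \eqref{eq:wT}, we conclude that
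\begin{align*}
w(n-1)=m^x\big(e^{\gamma x}Q(x)+O(\veps_n)\big).
\end{align*}
By Lemma \ref{le:Q}, the function $Q$ is bounded away from $0$ on $(0,x_0]$. Substituting into \eqref{eq:w} and writing $m^x=x^xn^x$ proves \eqref{eq:lower}.
\end{proof}

\subsection{Matching the two ranges}\label{sec:end}

If $x\le x_0<x_*$, then \eqref{eq:psi} gives
\begin{align}\label{eq:match}
\Big(1-\frac x{x_*}\Big)^2\,\frac{\psi(y)}{\phi(y)}=\frac1n\big(1+O(n^{-1})\big).
\end{align}
Fix a rational $x\in(0,x_*)$, and let $n\to+\infty$ through the integers for which $m=xn$ is an integer. Theorems \ref{th:upper} and \ref{th:lower} both apply, and comparing them by means of \eqref{eq:match} shows that $\widetilde C(x)=C(x)$. Both functions are continuous, so $\widetilde C=C$ and $\widetilde H=H$ on $(0,x_*)$. The assertions on $C$ and $H$ in Theorem \ref{th:main} now follow from Theorem \ref{th:lower} and the properties listed after \eqref{eq:C-tilde}.

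For $m\ge n/2$, the relation \eqref{eq:main} is Theorem \ref{th:upper}. For $1\le m\le n/2$, it follows from Theorem \ref{th:lower} and \eqref{eq:match}.

Finally, choose a constant $y_0$ so large that the term $O(\veps_ne^{-z})$ in \eqref{eq:fine} is at most $\veps_n$ in absolute value whenever $y\ge y_0$. For the integers $m$ with $y_0\le y\le y_0+1$, the term $-x_*\veps_n$ in \eqref{eq:fine} then dominates the two error terms. So the relative error in \eqref{eq:main} has exact order $\veps_n$ for these $m$. This completes the proof of Theorem \ref{th:main}. \qed

\end{document}
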